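# Stability thresholds and local volumes of arrangement varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujita decided the K-stability of log Fano hyperplane arrangements by finitely many linear inequalities. We extend his theorem to log Fano pairs with a torus action of any complexity whose quotient is a product of hyperplane arrangements. For every such pair we determine the stability threshold δ exactly, and we decide K-semistability, K-polystability and K-stability. We also prove a local counterpart: a formula for the normalized volume of klt singularities cut out by linear relations among monomials in disjoint sets of variables.

## 1. Introduction

We work over ℂ.

### 1.1 Previous results

Fujita [Fu1, Theorem 1.5] proved that a log Fano hyperplane arrangement $(\mathbb P^n,\sum b_iH_i)$ is K-semistable if and only if
$$\frac{1}{\operatorname{codim}W}\sum_{H_i\supset W}b_i\le\frac1{n+1}\sum_i b_i$$
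for every nonempty intersection $W$ of the $H_i$. He also characterized K-stability and K-polystability.

For varieties with a torus action the following was known.

* The threshold δ of a toric Fano variety is known [Li1, BJ].
* In complexity one, Ilten and Süß [IS] gave a stability criterion, and Cable [C1] computed the greatest Ricci lower bound of Fano manifolds.
* Zhang and Zhou [ZZ] computed δ for projective bundles and cones whose defining line bundle is proportional to the canonical class of the base.
* Arrangement varieties of higher complexity were introduced in [HHW], and arrangement-product varieties in [HW]. Some symmetric examples were proved K-polystable by Cable [C2] and Kim [K].
* Assuming that the Futaki character vanishes, L. Wang [W] reduced K-semistability and K-polystability to a multigraded linear series on a birational model of the quotient. If this series is almost complete, so that its moving parts are asymptotically proportional to one divisor, he reduced them further to a pair.

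Locally, the volume minimizer of a K-semistable Fano cone is its Reeb valuation [LX2]. Stability is understood for cones in complexity one and for Brieskorn–Pham cones; see [CS, LST].

### 1.2 Setting

Let $(X,\Delta)$ be a log Fano pair with a faithful action of a torus $T$, possibly trivial. Let $M$ be the character lattice. Put $K=\mathbb C(X)^T$, and assume that $K$ has transcendence degree $c\ge1$. A *quotient model* is a normal projective variety $Y$ with function field $K$ such that:

**(Q1)** For each $T$-invariant prime divisor $E\subset X$, the restriction $\operatorname{ord}_E|_K$ is either trivial or equal to $l_E\operatorname{ord}_Z$ for a prime divisor $Z\subset Y$. We say that $E$ is *horizontal*, respectively *lies over* $Z$.

**(Q2)** Every effective Weil divisor on $Y$ has a basepoint-free Cartier multiple.

Call $Z$ *ordinary* if exactly one $E$ lies over it, and this $E$ has $l_E=1$ and is not a component of $\Delta$. Otherwise call $Z$ *special*.

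Choose semi-invariant rational functions $\chi^u$ of weight $u\in M$, multiplicative in $u$. Define $\xi_E\in M^\vee$ by $\langle u,\xi_E\rangle=\operatorname{ord}_E\chi^u$. For $u\in M_{\mathbb R}$ put
$$b_E(u)=1-\frac{A_{X,\Delta}(E)+\langle u,\xi_E\rangle}{l_E},\qquad b_Z(u)=\max_{E\text{ over }Z}b_E(u),$$
$$B(u)=\sum_Zb_Z(u)Z,\qquad D(u)=-K_Y-B(u).$$
Let $P$ be the set of $u$ such that $D(u)$ is pseudoeffective and $A_{X,\Delta}(E)+\langle u,\xi_E\rangle\ge0$ for all horizontal $E$. We check in §3 that these definitions make sense and that $P$ is the moment polytope. Let $\mu$ be the probability measure on $P$ proportional to $\operatorname{vol}(D(u))\,du$, and set
$$\bar u=\int u\,d\mu,\qquad \bar B=\int B(u)\,d\mu .$$

**Definition.** $(X,\Delta)$ is an *arrangement pair* if it has a quotient model $Y=\mathbb P^{k_1-1}\times\dots\times\mathbb P^{k_s-1}$, with all $k_j\ge2$, in which every special divisor is the pullback of a hyperplane from one factor.

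Fujita's pairs are the case $T=1$, $s=1$. Every log Fano pair of complexity one is an arrangement pair, with $Y=\mathbb P^1$. So is every toric one, by passing to a subtorus.

Write $V_j=H^0(\mathbb P^{k_j-1},\mathcal O(1))$, and let $H_i=(\ell_i=0)$ be the special divisors. Let $(d_1(u),\dots,d_s(u))$ be the multidegree of $D(u)$, so that $\mu$ is proportional to $\prod_j d_j(u)^{k_j-1}du$. For a subspace $U\subset V_j$ put
$$b(U;u)=\sum_{\ell_i\in U}b_{H_i}(u),\qquad \bar b(U)=\int b(U;u)\,d\mu,\qquad \lambda_j=\int d_j\,d\mu .$$

### 1.3 Results

**Theorem A.** *Let $(X,\Delta)$ be an arrangement pair. Below, $j$ is arbitrary and $U$ runs over the nonzero proper subspaces of $V_j$.*

1. *For $0<t\le1$, we have $\delta(X,\Delta)\ge t$ if and only if there is $u\in P$ with $t\bar u+(1-t)u=0$ and*
$$t\,\bar b(U)+(1-t)\,b(U;u)\le\Big(1-\frac{t\lambda_j}{k_j}\Big)\dim U\quad\text{for all }j,U.$$
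*If $T\ne1$, then $\delta\le1$, so this determines $\delta$. If $T=1$, then*
$$\delta=\min_{j,U}\frac{k_j(\dim U-\bar b(U))}{\lambda_j\dim U}.$$

2. *$(X,\Delta)$ is K-semistable if and only if $\bar u=0$ and*
$$\frac{\bar b(U)}{\dim U}\le\frac{\bar b(V_j)}{\dim V_j}\quad\text{for all }j,U.\tag{1}$$

3. *It is K-polystable if and only if, in addition, each $U$ giving equality in (1) has a complement $U'$ in $V_j$ such that every $\ell_i\in V_j$ lies in $U\cup U'$.*

4. *It is K-stable, equivalently uniformly K-stable, if and only if $T=1$ and all inequalities (1) are strict.*

In the inequalities of parts 1 and 2 it suffices to test the finitely many $U$ spanned by some of the $\ell_i$. Part 1 rests on a formula for arbitrary quotient models.

**Theorem B.** *Let $Y$ be any quotient model, and put $\bar S(v)=\int S_{D(u)}(v)\,d\mu(u)$. For $0<t\le1$, we have $\delta(X,\Delta)\ge t$ if and only if there is $u\in P$ with $t\bar u+(1-t)u=0$ such that $B_t=t\bar B+(1-t)B(u)$ satisfies*
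$$A_{Y,B_t}(v)\ge t\,\bar S(v)\quad\text{for all divisorial valuations $v$ on $Y$.}$$

For the local statement, let $\ell_1,\dots,\ell_r$ be pairwise non-proportional nonzero vectors spanning a vector space $V$ of dimension $k$. Let $m_i=\prod_{j=1}^{n_i}x_{ij}^{e_{ij}}$, with $n_i,e_{ij}\ge1$, be monomials in disjoint sets of variables. Put $N=\sum n_i$ and
$$\mathcal R=(\operatorname{Sym}V)[x_{ij}]/(m_1-\ell_1,\dots,m_r-\ell_r).$$
Thus $\operatorname{Spec}\mathcal R\subset\mathbb C^N$ is defined by imposing on the $m_i$ the linear relations that hold among the $\ell_i$. Its dimension is $n=N-r+k$.

For $w\in\mathbb R_{>0}^N$ put $p_i=\sum_je_{ij}w_{ij}$. Call $(I,w)$ *admissible* if $(\ell_h)_{h\in I}$ is a basis of $V$ and, for each $i$,
$$p_i=\min\{p_h: h\in I,\ \ell_h\text{ occurs in the expansion of }\ell_i\}.$$

**Theorem C.** *Let $X=\operatorname{Spec}\mathcal R$ and $\Delta=\sum\eta_{ij}\operatorname{div}(x_{ij})$, with $\eta_{ij}\in\mathbb Q_{\ge0}$. If $(X,\Delta)$ is klt at $0$, then*
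$$\widehat{\operatorname{vol}}(0,X,\Delta)=\min_{(I,w)\ \mathrm{admissible}}\Big(\sum_{i,j}(1-\eta_{ij})w_{ij}-\sum_{i\notin I}p_i\Big)^{n}\ \frac{\prod_{i\notin I}p_i}{\prod_{i,j}w_{ij}}.\tag{2}$$

**What is new.** Theorems A(1) and B give the exact threshold in arbitrary complexity. They allow singularities and boundaries, and they do not assume that the Futaki character vanishes. Parts 2 and 3 of Theorem A give a finite criterion even when the classes $D(u)$ are not proportional, which is outside the almost complete setting of [W]. Theorem C needs no semistability assumption and no knowledge of the stable degeneration.

There is some overlap with earlier work. For $s=1$, parts 2 and 3 can be viewed as an explicit form of Wang's reduction followed by Fujita's theorem. For $T=1$ and $s=1$, the formula for δ is implicit in [Fu1, Propositions 4.1 and 6.1]. Our proofs use neither Wang's reduction nor Fujita's classification.

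## 2. Preliminaries

A divisorial valuation is a positive rational multiple of some $\operatorname{ord}_F$. For an ample class $D$ put
$$S_D(\operatorname{ord}_F)=\operatorname{vol}(D)^{-1}\int_0^\infty\operatorname{vol}(D-xF)\,dx,$$
and extend homogeneously. For rational $D$, the number $S_D(v)$ is the limit of the average of $v(s)/m$ over a basis of $H^0(mD)$ compatible with $v$ [BJ].

For a log Fano pair write $L=-(K_X+\Delta)$, $\beta=A_{X,\Delta}-S_L$ and $\delta=\inf A_{X,\Delta}/S_L$.

A $\mathbb G_m$-action $\rho$ determines a unique valuation $\operatorname{wt}_\rho$ taking the value $e$ on every semi-invariant function of weight $e$. A valuation is *of product type* if it is a positive multiple of $\operatorname{wt}_\rho$ for some $\rho:\mathbb G_m\to\operatorname{Aut}(X,\Delta)$.

We use the following results.

**(R1)** K-semistability is equivalent to $\delta\ge1$, and uniform K-stability is equivalent to $\delta>1$ [Fu2, Li2, BJ]. If $\delta<1$, the infimum may be taken over $T$-invariant divisorial valuations [Z].

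**(R2)** On a K-polystable pair, every divisorial valuation with $\beta=0$ is of product type. On a K-stable pair there is no such valuation. See [BX, Theorem 4.1] and [Fu1, §3].

**(R3)** Let a reductive group $G$ act on a K-semistable pair. If every $G$-invariant divisorial valuation with $\beta=0$ is of product type, then the pair is K-polystable. Indeed, it suffices to consider $G$-equivariant test configurations [Z]. A nontrivial normal one with zero Futaki invariant is special [LX1], and is induced by a $G$-invariant divisorial valuation with $\beta=0$ [Fu1, §3].

**(R4)** K-semistability and K-polystability are invariant under crepant finite Galois covers of log Fano pairs [LZ, Z].

**(R5)** At a klt point, $\widehat{\operatorname{vol}}(\nu)=A(\nu)^n\operatorname{vol}(\nu)$ has a minimizer. It is quasi-monomial and unique up to scaling [Bl, X, XZ].

For a nonzero rational top form $\omega$ and a quasi-monomial valuation $w$, set
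$$a(w;\omega)=A_{X'}(w)+w(\operatorname{div}_{X'}\omega),$$
where $X'$ is any smooth projective model. By the ramification formula, this number is unchanged when $w$ is extended, and $\omega$ pulled back, to a finite field extension. All invariants of the trivial valuation are taken to be zero.

The next lemma is standard; compare [AH] and [BHJ, §4].

**Lemma 1.** *The $T$-invariant valuations of $\operatorname{Frac}K[M]$ are the valuations $w=(v,\xi)$ given by*
$$w\Big(\sum f_u\chi^u\Big)=\min_u\big(v(f_u)+\langle u,\xi\rangle\big),$$
*where $v$ is a valuation of $K$ and $\xi\in M^\vee_{\mathbb R}$. Such a $w$ is quasi-monomial if and only if $v$ is. A nontrivial $w$ is divisorial if and only if $\xi$ is rational and $v$ is divisorial or trivial.*

*Let $\omega_K$ be a top form of $K$, and let $\omega=\omega_K\wedge\bigwedge d\log\chi^{e}$, where $e$ runs over a basis of $M$. Then $a(w;\omega)=a(v;\omega_K)$ for quasi-monomial $w$.*

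*Proof.* If $w$ is invariant, the subspaces $\{w\ge x\}$ of $K[M]$ are $T$-stable, hence graded. This gives the formula, and conversely the formula defines an invariant valuation. Restriction to a subfield preserves being quasi-monomial, and sends divisorial valuations to divisorial or trivial ones.

Suppose $v$ is monomial on an snc model $(Y',F)$. Then $w$ is monomial on the product of $(Y',F)$ with a smooth toric pair, with rational weights if the data are rational. Near the centre of $v$, write $\omega_K=f\omega_0$ with $\omega_0$ generating $K_{Y'}+F$. Then $\omega/f$ generates the log canonical sheaf of the product. Monomial valuations are lc places, so $a(w;\omega)=v(f)=a(v;\omega_K)$. ∎

## 3. Proof of Theorem B

### 3.1 Weight spaces

By (Q2), $Y$ is ℚ-factorial and every big class on $Y$ is ample.

Some $E$ lies over each prime divisor $Z$. Otherwise, (Q2) gives a nonconstant function with poles only along $Z$, and by (Q1) it would be regular on $X$.

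The variety $X$ has an invariant open subset $Y_0\times T$, with $Y_0\subset Y$ open, on which the $\chi^u$ are the characters. So only finitely many $Z$ are special or have $b_Z\ne0$.

Fix $\omega_K$ and $\omega$ as in Lemma 1, and put $K_Y=\operatorname{div}\omega_K$. Throughout, $m$ is sufficiently divisible. A rational section of $mL$ of weight $mu$ has the form $s=f\chi^{mu}\omega^{-m}$ with $f\in K$. For a divisorial $w=(v,\xi)$, the definition of log discrepancy gives
$$w(s)=w(f\chi^{mu})+m\big(A_{X,\Delta}(w)-a(w;\omega)\big).$$
By Lemma 1, $a(w;\omega)=A_Y(v)+v(K_Y)$. Hence
$$\frac{w(s)}m=A_{X,\Delta}(w)+\langle u,\xi\rangle-A_{Y,B(u)}(v)+\frac1m\,v\big(\operatorname{div}f+mD(u)\big).\tag{3}$$
For horizontal $E$, this reads $\operatorname{ord}_Es=m(A_{X,\Delta}(E)+\langle u,\xi_E\rangle)$. For $E$ over $Z$, it reads
$$\operatorname{ord}_Es=l_E\big(\operatorname{ord}_Zf-m\operatorname{ord}_ZK_Y-m\,b_E(u)\big).\tag{4}$$
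The divisor of $s$ is invariant. Therefore the weight space of weight $mu$ is
$$H^0(X,mL)_{mu}\cong H^0(Y,\lfloor mD(u)\rfloor)\tag{5}$$
if $u$ satisfies the horizontal inequalities, and it is zero otherwise.

We use the following consequence of the continuity of volume. On a projective variety of dimension $c$, one has $c!\,m^{-c}h^0(\lfloor mG\rfloor)\to\operatorname{vol}(G)$, uniformly for $G$ in a bounded subset of a finite-dimensional space of ℝ-divisors.

The moment polytope of $L$ has full dimension, and by (5) it lies in $P$. Since $L$ is big, (5) shows that $D(u)$ is big for some $u\in P$. The coefficients of $D(u)$ are concave in $u$. So $P$ is convex, and $D(u)$ is big, hence ample, on its interior. By (5) again, $P$ is the moment polytope. Moreover $\mu$ has full support and is the limit distribution of the normalized weights.

**Lemma 2.** *For every $T$-invariant divisorial valuation $w=(v,\xi)$,*
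$$A_{X,\Delta}(w)=\max_{u\in P}\big(A_{Y,B(u)}(v)-\langle u,\xi\rangle\big),\tag{6}$$
$$\beta(w)=A_{Y,\bar B}(v)-\bar S(v)-\langle\bar u,\xi\rangle.\tag{7}$$

*Proof.* Since $mL$ is basepoint-free, some eigensection has $w(s)=0$. The last term of (3) is nonnegative, so "≤" holds in (6).

If $u$ is a rational interior point of $P$, then $D(u)$ is ample. So there is a section of weight $mu$ for which the last term of (3) vanishes. Since $w(s)\ge0$, we obtain "≥" in (6) by continuity in $u$.

For (7), average (3) over a basis of eigensections compatible with $w$. The first three terms converge to $A_{X,\Delta}(w)+\langle\bar u,\xi\rangle-A_{Y,\bar B}(v)$. The last term vanishes if $v$ is trivial. Otherwise rescale so that $v=\operatorname{ord}_F$, with $F$ on a resolution $\pi:Y'\to Y$. The sum of the last term over the basis elements of weight $mu$ is
$$\int_0^\infty h^0\big(Y',\lfloor m(\pi^*D(u)-xF)\rfloor\big)\,dx=\frac{m^c}{c!}\Big(\int_0^\infty\operatorname{vol}(\pi^*D(u)-xF)\,dx+o(1)\Big).$$
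The error is uniform in $u\in P$, because the integrands vanish for $x$ beyond a fixed bound. Summing over $u$, the average of the last term tends to $\bar S(v)$. ∎

### 3.2 Minimizing over ξ

By (R1), $\delta\ge t$ holds if and only if
$$A_{X,\Delta}-tS_L=(1-t)A_{X,\Delta}+t\beta$$
is nonnegative on all invariant divisorial valuations. The right sides of (6) and (7) are continuous in $\xi$, so we may allow $\xi$ to be real.

For $t=1$, formula (7) shows that nonnegativity is equivalent to $\bar u=0$ and $A_{Y,\bar B}\ge\bar S$. This is the assertion.

For $t<1$, put $u_t=-t\bar u/(1-t)$ and $\varphi_v(u)=A_{Y,B(u)}(v)$. The function $\varphi_v$ is concave and piecewise affine, because each $b_Z$ is convex and $v(Z)\ge0$. By Lemma 2,
$$(A_{X,\Delta}-tS_L)(v,\xi)=(1-t)\max_{u\in P}\big(\varphi_v(u)-\langle u-u_t,\xi\rangle\big)+t\big(A_{Y,\bar B}(v)-\bar S(v)\big).$$
If $u_t\notin P$, take $v$ trivial and let $\xi$ separate $u_t$ from $P$. The expression is then negative.

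If $u_t\in P$, the maximum is at least $\varphi_v(u_t)$, with equality when $\xi$ is a supergradient of $\varphi_v$ at $u_t$. So the minimum over $\xi$ is $A_{Y,B_t}(v)-t\bar S(v)$. This proves Theorem B. ∎

**Lemma 3.** *If $0<t\le1$, $u\in P$ and $t\bar u+(1-t)u=0$, then $B_t$ is effective, and its components are exactly the special divisors.*

*Proof.* The coefficient of $Z$ is the integral of the convex function $b_Z$ against a probability measure on $P$ with full support and barycentre $0$. For ordinary $Z$, the function $b_Z$ is linear, so the coefficient is zero.

In general, Jensen's inequality bounds the coefficient below by
$$b_Z(0)=\max_E\big(1-A_{X,\Delta}(E)/l_E\big)\ge0.$$
This is positive if $Z$ is special and only one $E$ lies over it.

Suppose several divisors lie over $Z$. Since $L$ is ample, for each of them, say $E$, some eigensection vanishes on all the others but not on $E$. By (4), $b_E$ is strictly the largest of the affine functions defining $b_Z$ at the corresponding point of $P$. So $b_Z$ is not affine on $P$, and Jensen's inequality is strict. ∎

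## 4. Domination by monomial valuations

The next lemma is used for both Theorem A and Theorem C. The idea of passing to initial ideals comes from de Fernex, Ein and Mustaţă [dFEM].

**Lemma 4.** *Let $v$ be a nontrivial quasi-monomial valuation on $\mathbb A^k=\operatorname{Spec}\mathbb C[z_1,\dots,z_k]$ whose centre contains $0$ in its closure. Fix a monomial order. There is $a\in\mathbb R_{\ge0}^k$ with $\sum a_h=A_{\mathbb A^k}(v)$ such that*
$$v(f)\le\langle a,\gamma\rangle\quad\text{whenever $f$ has initial monomial $z^\gamma$.}$$
*In particular, $v(z_h)\le a_h$ for all $h$.*

*Proof.* Let $\mathfrak a_m=\{v\ge m\}$, and let $\mathfrak b_m$ be its initial ideal. Then $\mathfrak b_m$ is a flat limit of torus translates of $\mathfrak a_m$. Lower semicontinuity of log canonical thresholds [Laz, §9.5.D] gives
$$\operatorname{lct}_0(\mathfrak b_m)\le\operatorname{lct}_0(\mathfrak a_m)\le A(v)/m.$$
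The threshold of a monomial ideal is computed by a monomial valuation [H]. So there is $a^{(m)}\in\mathbb R^k_{\ge0}$, with coordinate sum $A(v)$, such that $\langle a^{(m)},\gamma\rangle\ge m$ for all $z^\gamma\in\mathfrak b_m$. Let $a$ be a limit point of the $a^{(m)}$.

Suppose $v(f)>0$ and $f$ has initial monomial $z^\gamma$. For $e=\lceil m/v(f)\rceil$ we have $f^e\in\mathfrak a_m$, so $z^{e\gamma}\in\mathfrak b_m$. Thus $\langle a^{(m)},\gamma\rangle\ge m/e$, and $m/e\to v(f)$. If $v(f)=0$ there is nothing to prove. ∎

Now let $Y=\prod\mathbb P^{k_j-1}$, and let $v$ be a divisorial valuation on $Y$. For a multihomogeneous form $f$, write $v(f)=v(\operatorname{div}f)$. For $x\ge0$, the set
$$U_j(x)=\{\ell\in V_j:v(\ell)>x\}$$
is a proper subspace of $V_j$. Bases $(z_h)_{h\in I_j}$ of the $V_j$ are *adapted* to $v$ if each $U_j(x)$ is spanned by basis vectors.

**Proposition 5.** *Let $B=\sum b_i(\ell_i=0)$ with $b_i\ge0$ and $\ell_i\in\bigcup_jV_j$, and put $b(U)=\sum_{\ell_i\in U}b_i$. Let $\bar S$ be the average of $S_D$ over a probability measure on a bounded set of ample classes, with mean multidegree $(\lambda_j)$. For $t>0$ put $\theta_j=1-t\lambda_j/k_j$. Then $A_{Y,B}\ge t\bar S$ on all divisorial valuations if and only if*
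$$b(U)\le\theta_j\dim U\quad\text{for all $j$ and all }0\ne U\subsetneq V_j.\tag{8}$$
*Suppose that (8) holds, all $\theta_j$ are positive, and $A_{Y,B}(v)=t\bar S(v)$. Then each nonzero $U_j(x)$ gives equality in (8), and $v$ is toric in any adapted coordinates.*

*Proof.* Let $v_U$ be the order of vanishing along the common zero locus of $U$. It has $A_{Y,B}(v_U)=\dim U-b(U)$. Averaging over monomials gives $S_D(v_U)=d_j\dim U/k_j$ for $D$ of multidegree $(d_j)$. Hence
$$A_{Y,B}(v_U)-t\bar S(v_U)=\theta_j\dim U-b(U).\tag{9}$$
This proves necessity.

Assume (8). Then $\theta_j\ge0$. Given $v$, choose adapted coordinates and pull $v$ back along the torsor $\prod(\mathbb A^{k_j}\setminus0)\to Y$. This preserves the log discrepancy and the values on multihomogeneous forms. The new centre is a cone, so Lemma 4 applies and gives a vector $a$.

In each multidegree, the dimension of $\{v\ge x\}$ equals the number of its initial monomials. This is at most the number of monomials $z^\gamma$ of that multidegree with $\langle a,\gamma\rangle\ge x$. Integrating over $x$ gives
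$$S_D(v)\le\sum_j\frac{d_j}{k_j}\sum_{h\in I_j}a_h$$
for rational ample $D$, and hence for all ample $D$ by continuity. We also have
$$A_Y(v)=\sum_h a_h,\qquad \sum_{h\in I_j}v(z_h)=\int_0^\infty\dim U_j(x)\,dx,\qquad v(B)=\sum_j\int_0^\infty b(U_j(x))\,dx.$$
Combining these,
$$A_{Y,B}(v)-t\bar S(v)\ \ge\ \sum_j\theta_j\sum_{h\in I_j}\big(a_h-v(z_h)\big)+\sum_j\int_0^\infty\big(\theta_j\dim U_j(x)-b(U_j(x))\big)\,dx.$$
Every term on the right is nonnegative, which proves sufficiency.

In the equality case, the integrands vanish and $a_h=v(z_h)$ for all $h$. So $A_Y(v)=\sum v(z_h)$. Thus $v$ is an lc place of the snc toric boundary, and is therefore toric. ∎

## 5. Proof of Theorem A

### Parts 1, 2 and 4

The criterion in part 1 follows from Theorem B, Lemma 3 and Proposition 5 applied to $B=B_t$.

If $T\ne1$, formula (7) gives $\beta(0,\xi)+\beta(0,-\xi)=0$, so $\delta\le1$. If $T=1$, Lemma 2 gives $A_{X,\Delta}=A_{Y,\bar B}$ and $S_L=\bar S$. Proposition 5, used for all $t>0$, then gives the formula for $\delta$.

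When $\bar u=0$, Lemma 3 gives $\lambda_j=k_j-\bar b(V_j)$. So part 2 is the case $t=1$ of part 1.

For part 4, if $T=1$ and all inequalities (1) are strict, then $\delta>1$. Otherwise one of the valuations $(0,\pm\xi)$ or $(v_U,0)$ has $\beta\le0$, and the pair is not K-stable.

We also justify the restriction to finitely many $U$. Effectivity of $B_t$ gives $t\lambda_j+(1-t)d_j(u)\le k_j$, so $\theta_j\ge0$ automatically. Hence the inequality for $U$ follows from the inequality for the span of the $\ell_i$ contained in $U$.

### Lifting group actions

**Lemma 6.** *Let a connected algebraic group $G$ act linearly on the $V_j$, preserving each line $\mathbb C\ell_i$. Then its action on $Y$ lifts to an action on $(X,\Delta)$ commuting with $T$.*

*Proof.* For ordinary $Z$, let $E_Z$ be the divisor over it. Choose ratios $q_u$ of multihomogeneous forms, multiplicative in $u\in M$, with
$$\operatorname{div}q_u=\sum_{Z\text{ ordinary}}\langle u,\xi_{E_Z}\rangle Z.$$
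Let $G$ act on $K[M]$ by $g(f\chi^u)=g(f)\,\big(g(q_u)/q_u\big)\,\chi^u$. This is a rational action on $X$ commuting with $T$. It permutes the prime divisors of $X$, as follows.

* The non-invariant prime divisors correspond to the prime divisors of $\operatorname{Spec}K[M]$, so they are permuted.
* The $E_Z$ are permuted, because $\operatorname{ord}_{E_Z}(f\chi^u)=\operatorname{ord}_Z(fq_u)$.
* A horizontal divisor, or a divisor over a special $Z$, is fixed. Indeed, its restriction to $K$ is $G$-invariant and vanishes on $g(q_u)/q_u$.

So $G$ acts by isomorphisms in codimension one preserving $\Delta$. It therefore acts on $\bigoplus_m H^0(X,mL)$, algebraically by the explicit formula, and hence regularly on $X$. ∎

### Part 3: necessity

Let $(X,\Delta)$ be K-polystable, and let $U\subset V_j$ give equality in (1). By (7) and (9), $w=(v_U,0)$ has $\beta(w)=0$. By (R2), $w$ is a multiple of some $\operatorname{wt}_\rho$.

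The stabilizer of $w$ in the linear algebraic group $\operatorname{Aut}(X,\Delta)$ is closed, and it contains both $T$ and $\rho$. Its maximal tori are conjugate. So we may conjugate $\rho$ within this stabilizer to make it commute with $T$, without changing $\operatorname{wt}_\rho$.

For a rational interior point $u$ of $P$, (5) gives $Y=\operatorname{Proj}\bigoplus_mH^0(X,mL)_{mu}$. So $\rho$ acts regularly on $Y$. It permutes the finitely many special divisors, and hence fixes each of them. Restricting $w$ to $K$ shows that $v_U$ is a multiple of the weight valuation of this action.

Lift the action to $V_j$. Let $U'$ be the eigenspace of lowest weight. Then $U=\{\ell\in V_j:v_U(\ell)>0\}$ is the sum of the other eigenspaces. Each $\ell_i\in V_j$ is an eigenvector, so it lies in $U\cup U'$.

### Part 3: sufficiency

Assume the stated conditions. The pair is K-semistable by part 2.

Write $Y=Y'\times Y''$, where $Y''$ is the product of the factors with no special hyperplane. Let $G_0$ be the product of the groups $\operatorname{SL}(V_j)$ for those factors. By Lemma 6, $T\times G_0$ acts on $(X,\Delta)$. By (R3), it suffices to show that a $(T\times G_0)$-invariant divisorial valuation $w=(v,\xi)$ with $\beta(w)=0$ is of product type.

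This is clear if $v$ is trivial. Otherwise $v$ is pulled back from $Y'$: in the sequence of blowups of its centres, every centre is $G_0$-invariant, hence a product with $Y''$. Pullback from $Y'$ preserves $A$ and $\bar S$. On the factors of $Y'$ we have $\theta_j=\bar b(V_j)/k_j>0$, by Lemma 3. So the equality case of Proposition 5 applies on $Y'$.

Fix a factor of $Y'$. Let
$$0=U^0\subsetneq U^1\subsetneq\dots\subsetneq U^q=V_j$$
be the flag formed by the $U_j(x)$. Each $U^p$ with $0<p<q$ gives equality in (1), so it has a complement $C^p$ as in part 3. Put $C^0=V_j$ and $W^p=U^p\cap C^{p-1}$. Then $U^p=U^{p-1}\oplus W^p$, and every $\ell_i\in U^p\setminus U^{p-1}$ lies in $W^p$.

Bases of the $W^p$ give adapted coordinates, and $v$ is toric in them. So a positive multiple of $v$ is the weight valuation of a $\mathbb G_m$-action that is scalar on each $W^p$ and trivial on $Y''$. This action preserves every line $\mathbb C\ell_i$. By Lemma 6 it lifts to an action $\rho$ on $(X,\Delta)$ commuting with $T$.

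Write $\operatorname{wt}_\rho=(ev,\xi')$. For an integer $m>0$ and a cocharacter $\zeta$ of $T$, the weight valuation of $\rho^m\zeta$ is $(mev,\,m\xi'+\zeta)$. Taking $m$ divisible and $\zeta=m(e\xi-\xi')$ gives $me\cdot w$. So $w$ is of product type. ∎

## 6. Proof of Theorem C

### The ring

Put $\mathcal S=\operatorname{Sym}V$ and $\mathbb A=\operatorname{Spec}\mathcal S$. Call a monomial $x^\alpha$ *reduced* if no $m_i$ divides it. Then
$$\mathcal R=\bigoplus_{\alpha\text{ reduced}}\mathcal S\,x^\alpha.\tag{10}$$
So $X$ is a complete intersection, flat over $\mathbb A$. It is smooth over the locus where at most one $\ell_i$ vanishes, whose complement has codimension at least two. Hence $X$ is normal. It is irreducible because it admits a positive grading.

Let $G$ be the group of diagonal matrices fixing every $m_i$. Distinct reduced monomials have distinct $G$-characters, so (10) is the eigenspace decomposition.

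Let $g_i=\gcd_je_{ij}$. Complete the monomials $m_i^{1/g_i}$ to a basis of the group of Laurent monomials by $y_1,\dots,y_{N-r}$. Then
$$\mathbb C(X)=K'(y_1,\dots,y_{N-r}),\qquad K'=\mathbb C(\mathbb A)(\ell_1^{1/g_1},\dots,\ell_r^{1/g_r}),$$
and the $y$'s are coordinates on the identity component $G^\circ$. Let $dz$ be a constant volume form on $\mathbb A$. By adjunction, $K_X$ is generated by
$$\frac{\prod x_{ij}}{\prod\ell_i}\;dz\wedge d\log y_1\wedge\dots\wedge d\log y_{N-r}.$$
Let $\nu$ be a $G^\circ$-invariant quasi-monomial valuation centred at $0$, and let $v$ be its restriction to $\mathbb C(\mathbb A)$. Lemma 1 gives
$$A_{X,\Delta}(\nu)=A_{\mathbb A}(v)-\sum_iv(\ell_i)+\sum_{i,j}(1-\eta_{ij})\,\nu(x_{ij}).\tag{11}$$

### The upper bound

Let $(I,w)$ be admissible. Let $v^\flat$ be the monomial valuation with weights $p_h$ in the coordinates $z_h=\ell_h$, $h\in I$. Then $v^\flat(\ell_i)=p_i$ for all $i$.

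Extend $v^\flat$ to $K'$. Extend it further to $\mathbb C(X)$ as in Lemma 1, giving each $y$ its $w$-weight. The resulting valuation $\nu^\flat$ has $\nu^\flat(x_{ij})=w_{ij}$, so it is centred at $0$. By (11), its log discrepancy is the bracket in (2). In particular, that bracket is positive.

Let $Q_{I,w}(x)$ count the basis elements $z^\gamma x^\alpha$ of $\mathcal R$, with $\alpha$ reduced, of weight less than $x$. As $\tau\to0^+$, the generating function of all the weights satisfies
$$\sum e^{-\tau\cdot\text{weight}}=\frac{\prod_{i\notin I}(1-e^{-\tau p_i})}{\prod_{i,j}(1-e^{-\tau w_{ij}})}\sim\tau^{-n}\,\frac{\prod_{i\notin I}p_i}{\prod w_{ij}}.$$
Karamata's Tauberian theorem gives
$$\lim_{x\to\infty}\frac{n!\,Q_{I,w}(x)}{x^n}=\frac{\prod_{i\notin I}p_i}{\prod w_{ij}}.\tag{12}$$
The ideal $\{\nu^\flat\ge x\}$ has colength at most $Q_{I,w}(x)$. So the expression in (2) is at least $\widehat{\operatorname{vol}}(\nu^\flat)$, and hence at least $\widehat{\operatorname{vol}}(0,X,\Delta)$.

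### The bound is attained

Let $\nu$ be a minimizer. By (R5), it is quasi-monomial and $G$-invariant. Let $v$ be its restriction to $\mathbb C(\mathbb A)$.

List the $\ell_i$ in order of decreasing $v$-value, and let $I$ index those that are not in the span of their predecessors. Apply Lemma 4 in the coordinates $z_h=\ell_h$, $h\in I$, to obtain a vector $a$.

Let $p_i$ be the minimum of the $a_h$ over the $\ell_h$ occurring in the expansion of $\ell_i$. Each such $h$ has $a_h\ge v(\ell_h)\ge v(\ell_i)$. So $\varepsilon_i=p_i-v(\ell_i)\ge0$. Define
$$w_{i1}=\nu(x_{i1})+\varepsilon_i/e_{i1},\qquad w_{ij}=\nu(x_{ij})\quad(j>1).$$
Then $(I,w)$ is admissible. Since $\sum_{h\in I}p_h=A_{\mathbb A}(v)$, formula (11) shows that the bracket in (2) equals
$$A_{X,\Delta}(\nu)+\sum_i\varepsilon_i\Big(\frac{1-\eta_{i1}}{e_{i1}}-1\Big)\le A_{X,\Delta}(\nu).$$
By $G$-invariance, (10) and Lemma 4,
$$\dim\mathcal R/\{\nu\ge x\}=\sum_\alpha\dim\mathcal S/\{v\ge x-\nu(x^\alpha)\}\ \ge\ \#\{(\gamma,\alpha):\langle a,\gamma\rangle+\nu(x^\alpha)<x\}\ \ge\ Q_{I,w}(x).$$
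So $\operatorname{vol}(\nu)$ is at least the limit (12). The expression in (2) at $(I,w)$ is therefore at most $\widehat{\operatorname{vol}}(\nu)$. ∎

### A closed formula

**Corollary 7.** *In Theorem C, suppose that $m_i=x_i^{e_i}$ for all $i$. Put $b_i=1-(1-\eta_i)/e_i$ and $b(U)=\sum_{\ell_i\in U}b_i$. Let $\Pi$ be the least concave function on $[0,k]$ with $\Pi(\dim U)\ge b(U)$ for all subspaces $U\subset V$. Let $\sigma_h=\Pi(h)-\Pi(h-1)$. Then*
$$\widehat{\operatorname{vol}}(0,X,\Delta)=k^k\prod_{i=1}^re_i\prod_{h=1}^k(1-\sigma_h).$$

*Proof.* The map $(X,\Delta)\to(\mathbb A,\sum b_i(\ell_i=0))$ is finite and crepant. So the target is klt, which gives $\sigma_1<1$.

For admissible $(I,w)$, let $a_1\ge\dots\ge a_k$ be the numbers $p_h$, $h\in I$. The expression in (2) is
$$\prod_i e_i\cdot\frac{\big(\sum_h a_h-\sum_i b_ip_i\big)^k}{\prod_h a_h}.$$
Let $U(x)$ be the span of the $\ell_h$ with $h\in I$ and $p_h>x$. Then
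$$\sum b_ip_i=\int_0^\infty b(U(x))\,dx\le\int_0^\infty\Pi(\dim U(x))\,dx=\sum\sigma_ha_h.$$
The AM–GM inequality applied to the numbers $(1-\sigma_h)a_h$ gives "≥".

The function $b$ is supermodular, so the vertices of $\Pi$ are realized by a chain of subspaces, the Harder–Narasimhan filtration. Each member is spanned by some of the $\ell_i$: this holds for $V$ by assumption, and $\Pi$ is strictly increasing before any interior vertex. Choose $I$ adapted to this chain and put $a_h=1/(1-\sigma_h)$. Both inequalities become equalities. ∎

This covers all klt central hyperplane arrangements and all klt Brieskorn–Pham singularities of dimension at least two.

## 7. Applications

**Example 8 (non-proportional classes).** Let $(Y,B)$ be a product of log Fano hyperplane arrangements, and let $(e_j)$ be the multidegree of $-K_Y-B$. Let $X=\mathbb P_Y(\mathcal O\oplus\mathcal O(a_1,\dots,a_s))$ with $|a_j|<e_j$, and let $\Delta$ be the pullback of $B$.

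For the fibrewise action, $P=[-1,1]$ and $d_j(u)=e_j+a_ju$. We may choose $\chi$ so that the special coefficients are constant. Theorem A gives
$$\delta(X,\Delta)=\min\Big\{\frac1{1+|\bar u|},\ \min_{j,U}\frac{k_j(\dim U-b(U))}{(e_j+a_j\bar u)\dim U}\Big\},$$
where $\bar u$ is the mean of $u$ for the density $\prod(e_j+a_ju)^{k_j-1}$ on $[-1,1]$. For the blowup of $\mathbb P^2$ at a point, $\bar u=1/6$, and we recover the known value $6/7$.

**Example 9 (suspensions).** Let $f=\prod\ell_i^{a_i}$ be a product of linear forms, of degree $2e$, in $k\ge2$ variables. Let $X=\{xy=f\}\subset\mathbb P(1^k,e,e)$, with $\mathbb G_m$ acting on $(x,y)$ with weights $(1,-1)$.

Take $Y=\mathbb P^{k-1}$ and $\chi=x/z^e$ for a general linear form $z$. Two divisors lie over $H_i$. Both have $l_E=1$, and they have $\xi_E=a_i$ and $\xi_E=0$. So $b_{H_i}(u)=a_i\max(0,-u)$ and $d(u)=k-e|u|$. Therefore
$$\bar u=0,\qquad\lambda=\frac{k^2}{k+1},\qquad\bar B=\frac{k}{2e(k+1)}\sum a_iH_i.$$
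Put $\kappa=\operatorname{lct}(\mathbb P^{k-1};\operatorname{div}f)=\min_U\dim U/\sum_{\ell_i\in U}a_i$. Theorem A gives
$$\delta(X)=\min\Big\{1,\ \frac{k+1}{k}\cdot\frac{2e\kappa}{1+2e\kappa}\Big\}.$$
For the quadric cone in $\mathbb P^3$ this is the known value $3/4$.

**Corollary 10.** *Suppose that all $m_i$ have the same degree $d\ge2$, that $k\ge2$, and that $q=r-k\ge1$. Suppose that the complete intersection $X=\operatorname{Proj}\mathcal R\subset\mathbb P^{N-1}$ is klt and that $qd<N$. Then $X$ is K-semistable if and only if each $m_i$ is a power of the product of its variables and*
$$\sum_{\ell_i\in U}(N-qn_i)\le N\dim U\quad\text{for all }0\ne U\subsetneq V.$$
*It is K-polystable if and only if, in addition, each $U$ giving equality has a complement as in Theorem A(3).*

*Proof.* Consider the diagonal matrices that multiply all $m_i$ by a common scalar. Modulo scalars they form a group $T\times\Gamma$, with $\dim T=N-r$ and $\Gamma$ finite. By (R4), we may replace $X$ by $X'=X/\Gamma$ with its branch boundary.

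Over the complement of the $H_i$ in $Y=\mathbb P^{k-1}$, the variety $X'$ is a $T$-torsor. By flatness of (10), every component of $(x_{ij}=0)$ dominates $H_i$. So $X'$ with its boundary is an arrangement pair.

The divisor $(x_{ij}=0)$ is reduced. Its components are permuted transitively by $\Gamma$, since $T\times\Gamma$ has a dense orbit in its general fibre over $H_i$. The order along any component therefore restricts to a valuation $(e_{ij}\operatorname{ord}_{H_i},\xi_{ij})$ on $X'$ with
$$A=1,\qquad S_L=\tau:=\frac{N-qd}{N-q}<1.$$
Likewise, the divisor over a general hyperplane has $A=1$ and $S_L=\tau/d$. Let $\bar b_i$ be the coefficient of $H_i$ in $\bar B$. Formula (7) gives $\lambda/k=\tau/d$ and
$$1-\tau=e_{ij}\Big(1-\bar b_i-\frac\tau d\Big)-\langle\bar u,\xi_{ij}\rangle.\tag{13}$$
If $\bar u=0$, then (13) forces $e_{ij}$ to be independent of $j$.

Conversely, suppose $e_{ij}$ is independent of $j$. By (13), $\bar u$ annihilates the $N-r$ vectors $\xi_{ij}-\xi_{i1}$, $j\ge2$. Pair these vectors with the characters of the functions $x_{ij'}/x_{i1}$. The resulting matrix is block diagonal, and each block is the identity plus the all-ones matrix. So the vectors form a basis, and $\bar u=0$.

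In this case $e_{ij}=d/n_i$, and (13) gives
$$\bar b_i=\frac{d-1}{d(N-q)}\,(N-qn_i).$$
Since $\sum_i(N-qn_i)=kN$, the result follows from Theorem A. ∎

For $q=1$ and $m_i=x_{i1}\cdots x_{id}$, this recovers Kim's theorem [K] for sums of at least three monomials.
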